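# Efficient automorphisms of doubled handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudo-Anosov map has the least entropy in its isotopy class. We prove a three-dimensional counterpart for the doubled handlebody $M_n=\#_n\,S^1\times S^2$. Let $\varphi$ be a fully irreducible outer automorphism of $\pi_1M_n$, and let $\lambda$ and $\mu$ be the expansion factors of $\varphi$ and $\varphi^{-1}$. We realize $\varphi$ by a Smale diffeomorphism whose 1-handles grow at rate exactly $\lambda$ and whose 2-handles grow at rate exactly $\mu$. Its entropy is $\log\max(\lambda,\mu)$, the least possible. We need one condition on the branch points of the invariant trees of $\varphi$, and it always holds after passing to a power that depends only on $n$. The main tool is a finite complex of rectangles which replaces the invariant surface when there is none.

## 1 Introduction

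### 1.1 Some history and background

One aim in classifying the automorphisms of a manifold is to find the simplest map in each isotopy class. Nielsen–Thurston theory does this for surfaces. A pseudo-Anosov map has the least topological entropy in its class, and this entropy can be read from the fundamental group [FLP].

Oertel [O] and Carvalho and Oertel [CO] began a similar program in dimension three, where the new phenomena come from reducible manifolds and handlebodies. Oertel assigns to an irreducible automorphism of a handlebody a growth rate, which depends on choices. Carvalho [C1, C2] proved that this rate is minimal exactly when the associated lamination is tight. The minimal rate can exceed the growth on the fundamental group, because linking of strands can make back-tracking impossible to remove.

We study efficiency on the double $M_n$ of a handlebody of genus $n\ge2$. Its mapping class group maps onto $\mathrm{Out}(F_n)$ with finite kernel [L]. An element $\varphi\in\mathrm{Out}(F_n)$ is *fully irreducible* if no positive power preserves the conjugacy class of a nontrivial proper free factor. It then has an *expansion factor* $\lambda(\varphi)>1$, the exponential growth rate of every non-periodic conjugacy class. Either $\varphi$ is *geometric*, that is, induced by a pseudo-Anosov map of a surface with one boundary component, or it is *atoroidal*, that is, it has no nontrivial periodic conjugacy class [BH1]. In the second case $\lambda(\varphi)$ and $\lambda(\varphi^{-1})$ may differ.

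Bowen [B] showed that entropy bounds growth on the fundamental group. Applied to $f$ and $f^{-1}$, this gives
$$h_{\rm top}(f)\ \ge\ \log\max\{\lambda(\varphi),\lambda(\varphi^{-1})\}\tag{1}$$
for every homeomorphism $f$ of $M_n$ inducing $\varphi$.

**Problem.** Is the bound (1) attained?

The search for entropy minimizers goes back to Smale and to Shub and Sullivan [SS]. Recent progress, by Farb and Looijenga [FL] and by Wang and Wilkinson [WW1, WW2], concerns simply connected manifolds of dimension at least four.

The difficulty on $M_n$ is the one met by Oertel and Carvalho. Given a Heegaard splitting $H\cup H'$, one can make $f(H)\subset H$ follow a train track map for $\varphi$. But this determines how $f^{-1}(H')$ is knotted in $H'$, and the back-tracking there may be linked. Both sides must be made efficient at once.

### 1.2 Summary of results

Let $\varphi$ be fully irreducible and atoroidal. The group $\Gamma=F_n\rtimes_\varphi\mathbb Z$ acts by homotheties on the attracting and repelling $\mathbb R$-trees $T^+$ and $T^-$ of $\varphi$. A *direction* at a point $x$ of a tree $T$ is a component of $T-x$.

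**Definition 1.1.** We call $\varphi$ *ribbon* if the directions at the points of $T^+$ and $T^-$ can be cyclically ordered in a $\Gamma$-invariant way.

Equivalently, a generator of the stabilizer of each branch point permutes the directions there in cycles of equal length. In particular $\varphi$ is ribbon if these directions are all fixed.

Our main result is the following. Incidence matrices are defined in Section 2.1.

**Theorem 1.2.** *Let $\varphi\in\mathrm{Out}(F_n)$ be fully irreducible, and either geometric or ribbon. There are a Heegaard splitting $M_n=H\cup H'$ and a Smale diffeomorphism $f$ inducing $\varphi$, with $f(H)\subset\operatorname{int}H$, such that*

1. *the incidence matrix of $f$ on $H$ has spectral radius $\lambda(\varphi)$;*
2. *the incidence matrix of $f^{-1}$ on $H'$ has spectral radius $\lambda(\varphi^{-1})$.*

*Equality holds in (1) for $f$, so $f$ has the least entropy among all homeomorphisms inducing $\varphi$.*

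**Corollary 1.3.** *There is $k=k(n)\geq1$ with the following property. If a mapping class of $M_n$ is fully irreducible on $\pi_1M_n$, then its $k$-th power contains a Smale diffeomorphism attaining the bound (1).*

We do not treat reducible $\varphi$, and we do not know whether the ribbon condition can be dropped from Theorem 1.2. See Remark 4.5.

Section 2 sets up incidence matrices and treats the geometric case, which is easy. In Section 3 we find a contractible complex of rectangles $C\subset T^+\times T^-$, finite modulo $F_n$. The automorphism changes $C$ only by adding cells that collapse vertically and removing cells that collapse horizontally. In Section 4 we recover $M_n$ as the boundary of a four-dimensional thickening of $C/F_n$. Each collapse then alters $M_n$ only near a graph. General position allows the two collapses to be carried out without disturbing each other.

The complex is cut out of Guirardel's core. Guirardel [G, Section 9] used the core of $T^+\times T^-$ to recover the surface in the geometric case. Behrstock, Bestvina and Clay [BBC] studied the growth of its simplicial approximations. The relation between simplicial cores and $M_n$ appears in work of Horbez [H] and Iezzi [I], and the thickening is in the spirit of Turaev's shadows.

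## 2 Incidence matrices and an example

### 2.1 Incidence matrices

Call a vector field on a closed three-manifold *ordered* if:

- it has finitely many zeros, all of the standard Morse form;
- every orbit tends to zeros in both time directions;
- every one-dimensional unstable separatrix ends at a sink;
- every one-dimensional stable separatrix comes from a source.

The *index* of a zero is the dimension of its unstable manifold. The sinks and the one-dimensional unstable manifolds form a graph $K$. The sources and the one-dimensional stable manifolds form a graph $K^*$. They are spines of a Heegaard splitting $H\cup H'$.

Let $f$ be a diffeomorphism in general position. Thus $f(K)$ misses $K^*$, the graph $f(K)$ is transverse to the two-dimensional stable manifolds, and $f^{-1}(K^*)$ is transverse to the two-dimensional unstable manifolds. For zeros $p,p'$ of index 1 and $q,q'$ of index 2, put
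$$A_{pp'}=|f(W^u(p))\cap W^s(p')|,\qquad B_{qq'}=|f^{-1}(W^s(q))\cap W^u(q')|.$$
These are the *incidence matrices* of $f$ on $H$ and of $f^{-1}$ on $H'$. We write $\rho$ for spectral radius.

A *Smale diffeomorphism* is a smooth Axiom A diffeomorphism with strong transversality and zero-dimensional nonwandering set.

**Theorem 2.1** (Shub–Sullivan [SS]). *Such an $f$ is isotopic to a Smale diffeomorphism which carries $H$ into its interior and has the same incidence matrices. Its nonwandering set consists of periodic sinks and sources and the subshifts of finite type given by $A$ and $B^{T}$. Its entropy is therefore $\log\max\{1,\rho(A),\rho(B)\}$.*

### 2.2 An example

**Example 2.2.** Let $\varphi$ be induced by a pseudo-Anosov map $g$ of a surface $S$ with one boundary component, with dilatation $\lambda=\lambda(\varphi)=\lambda(\varphi^{-1})$. Let $H$ be the $I$-bundle over $S$ with orientable total space. Lift $g$ to $H$ and double it, obtaining an automorphism $f$ of $M_n=H\cup H'$.

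The algorithm of [BH2], which does not use orientability, gives a spine of $S$ on which $g$ has, after isotopy, a transition matrix of spectral radius $\lambda$. It gives another such spine for $g^{-1}$. Use the first as $K\subset H$ and the second as $K^*\subset H'$, with meridian discs lying over the dual arcs. After isotopies supported in the two handlebodies, $\rho(A)=\rho(B)=\lambda$. Theorem 2.1 now proves Theorem 1.2 for geometric $\varphi$.

Away from $\partial S$, the manifold in this example is a circle bundle over $S$. We will imitate that description.

## 3 A substitute for the surface

From now on $\varphi$ is fully irreducible and atoroidal. Write $F=F_n$, $\lambda=\lambda(\varphi)$ and $\mu=\lambda(\varphi^{-1})$. The stable letter $t\in\Gamma$ multiplies distances by $\lambda$ in $T^+$ and by $\mu^{-1}$ in $T^-$. The ribbon condition is not used in this section.

### 3.1 The core

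We use four known facts.

- **(T1)** The $F$-actions on $T^\pm$ are isometric, free and minimal, with dense orbits [GJLL, LL]. In particular branch points are dense in every segment.
- **(T2)** Each tree has at most $6n-6$ $F$-orbits of directions at branch points. This follows from the bound $\sum(\text{valence}-2)\le 2n-2$ of [GL], where the sum is over orbits of points.
- **(T3)** An equivariant map from the Cayley tree to $T^\pm$, linear on edges, sends each geodesic into a uniformly bounded neighborhood of the geodesic joining the images of its endpoints [GJLL].
- **(T4)** The sum of the translation lengths of $\gamma\in F$ in $T^+$ and $T^-$ is at least a positive constant times its cyclically reduced length [KL].

Give $T^+\times T^-$ the maximum metric. Every word becomes cyclically reduced after multiplication by a suitable letter. So (T4) implies that a bounded set meets only finitely many of its $F$-translates. It also gives a positive lower bound for the displacement of any point by any nontrivial element of $F$.

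We call $T^+$ *horizontal* and $T^-$ *vertical*. A *rectangle* is a product of two segments, possibly degenerate. A set $X$ has vertical fibers $X_x\subset T^-$ and horizontal fibers $X^y\subset T^+$. The *dual* of a statement is obtained by exchanging the two trees and exchanging $t$ with $t^{-1}$.

A *quadrant* is a product of two directions. It is *heavy* if it contains a sequence of points of one $F$-orbit tending to infinity in both coordinates. Guirardel's *core* $\mathcal C$ is the complement of the union of all other quadrants. It is $\Gamma$-invariant. By the Main Theorem of [G] it is nonempty, closed and connected, with convex fibers. That theorem applies because a tree with dense orbits refines no nontrivial simplicial tree. By minimality all fibers are nonempty.

Fix $o\in\mathcal C$.

**Lemma 3.1.**

1. *If $(x,y),(x',y')\in\mathcal C$, then $\mathcal C\cap([x,x']\times[y,y'])$ is connected, and so projects onto both sides.*
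2. *$\mathcal C$ lies within bounded distance of $Fo$.*
3. *Both projections of a bounded subset of $\mathcal C$ are totally bounded.*

*Proof.* (1) A quadrant containing the coordinatewise median of three points contains one of them. So $\mathcal C$ is closed under medians. Taking the median with the two given points retracts $\mathcal C$ continuously onto the set in question.

(2) Let $(\iota^+,\iota^-)$ be the equivariant map from the Cayley tree to $T^+\times T^-$ which is linear on edges and sends $1$ to $o$. Given $(x,y)\in\mathcal C$, let $Z^+$ and $Z^-$ be the closed convex hulls of the preimages of the unit balls about $x$ and $y$. If they meet, then (T3) shows that $(x,y)$ is uniformly close to $Fo$.

Otherwise the Cayley tree is the union of a subtree missing $Z^+$ and a subtree missing $Z^-$. The $\iota^+$-image of the first is connected and misses the unit ball about $x$. Hence it misses some direction $d\ni x$. Similarly the $\iota^-$-image of the second misses a direction $d'\ni y$. The quadrant $d\times d'$ then misses $Fo$. Since heaviness does not depend on the orbit used, this contradicts $(x,y)\in\mathcal C$.

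(3) By (2) there is a ball $B$ with $\mathcal C\subset F\cdot B$. Hence $\mathcal C\subset F\cdot t^kB$ for every $k$. A bounded set meets finitely many translates of $t^kB$. Their vertical diameters tend to zero as $k\to+\infty$, and their horizontal diameters tend to zero as $k\to-\infty$. ∎

### 3.2 Shallow points

The next proposition says that the core has no narrow necks.

**Proposition 3.2.** *There is $\delta_0>0$ such that, if the frontier in $\mathcal C$ of a set $W\subset\mathcal C$ has diameter at most $\delta_0$, then $W$ or $\mathcal C-W$ is bounded.*

*Proof.* Suppose $W$ has bounded frontier, and put $S=\{\gamma\in F:\gamma o\in W\}$. By Lemma 3.1(1), an edge of the Cayley tree with exactly one end in $S$ maps uniformly close to the frontier. There are finitely many such edges. So the limit set $\Xi(W)\subset\partial F$ of $S$ is open and closed.

Changing $o$ changes $S$ by a finite set, so $\Xi(gW)=g\,\Xi(W)$ for $g\in\Gamma$. If $W$ and its complement are unbounded, then $\Xi(W)$ is nonempty and proper, by Lemma 3.1(1) and (2). Moreover, sets with frontier of diameter at most 1 give only finitely many $F$-orbits of sets $\Xi(W)$. Let $N$ be their number.

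Choose $\delta_0\le\lambda^{-N}$ so small that closed balls of radius $\delta_0$ are disjoint from their nontrivial $F$-translates. Suppose $W$ contradicts the proposition, and put $\Xi=\Xi(W)$. Two of $\Xi,t\Xi,\dots,t^N\Xi$ lie in one $F$-orbit. Thus some $g\in\Gamma-F$ preserves $\Xi$.

We claim that the $F$-translates of $\Xi$ are nested. The frontier of $W$ lies in the intersection $E$ of $\mathcal C$ with a ball of radius $\delta_0$, and $E$ is connected by Lemma 3.1(1). Let $\gamma\ne1$. Then $\gamma E$ lies on one side of $W$, and $E$ lies on one side of $\gamma W$. The intersection of the two other sides has empty frontier. It is therefore empty, which proves the claim.

Only finitely many $\gamma\in F$ can place $\gamma\Xi$ between two given nonempty proper clopen sets, since $\gamma\Xi$ or its complement has small diameter when $\gamma$ is long. Dunwoody's construction [D] now gives a simplicial tree whose oriented edges are the translates of $\Xi$ and of its complement. Edge stabilizers in $F$ are finite, hence trivial. The action is nontrivial, because some $\gamma$ carries $\Xi$ properly into itself.

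This is a one-edge free splitting of $F$, and $g$ preserves it. A power of $\varphi$ then preserves the conjugacy class of a vertex group. This contradicts full irreducibility. ∎

Put $\delta=\delta_0/8$.

**Definition 3.3.** A point $(x,y)\in\mathcal C$ is *vertically shallow* if $\operatorname{diam}(\mathcal C_x-d')\le\delta$ for some direction $d'$ at $y$. *Horizontally shallow* points are defined dually.

**Lemma 3.4.** *Every fiber of $\mathcal C$ has diameter greater than $\delta$. No point is both vertically and horizontally shallow.*

*Proof.* If $d$ is a direction at $x$, then the frontier of $\mathcal C\cap(d\times T^-)$ lies in the fiber over $x$. Proposition 3.2 gives the first assertion.

Suppose $z=(x,y)$ is shallow in both senses, with directions $d$ at $x$ and $d'$ at $y$. Let $x_k\to x$ along a segment in $d$, and let $y_k\to y$ along a segment in $d'$. The quadrant based at $(x_k,y_k)$ which contains $z$ is heavy. By Proposition 3.2 its frontier contains a point of $\mathcal C$ at distance more than $4\delta$ from $z$.

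By symmetry we may assume that for infinitely many $k$ this point is $(x_k,y_k')$. Then $y'_k$ is at distance more than $3\delta$ from $y$, and $y_k$ does not separate it from $y$.

By Lemma 3.1(1) and (3), the points of $[y,y_k']$ at distance $3\delta$ from $y$ have a Cauchy subsequence. Along it, the points at distance $2\delta$ are eventually equal to a single point $u$. By Lemma 3.1(1) the fiber $\mathcal C^u$ meets $[x,x_k]$. As $\mathcal C$ is closed, $u\in\mathcal C_x$. Shallowness forces $u\in d'$. But then $y_k$ lies between $y$ and $u$ for large $k$, so it separates $y$ from $y_k'$. This is a contradiction. ∎

### 3.3 Truncating the core

A point of $T^\pm$ is *periodic* if its stabilizer in $\Gamma$ is nontrivial. Its $\Gamma$-orbit is then a finite union of $F$-orbits. Branch points are periodic by (T2). The stabilizer of a periodic point $y\in T^-$ is infinite cyclic, and fixes a unique point $x_y$ of the completion of $T^+$. Define $y_x$ dually.

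Fix a large number $R$, and let $y$ be a branch point of $T^-$. The point $x_y$ lies in the closure of the invariant subtree $\mathcal C^y$. By Lemma 3.1(3), the segments of length $\lambda R$ in $\mathcal C^y$ issuing from $x_y$ have only finitely many initial segments of length $(1+\lambda)R/2$. On each of these choose a branch point at distance more than $R$ from $x_y$, and delete everything beyond it. What remains is a closed subtree $Y_y\subset\mathcal C^y$ with
$$\mathcal C^y\cap B(x_y,R)\ \subset\ Y_y\ \subset\ B(x_y,\lambda R).$$
Its frontier in $\mathcal C^y$ consists of branch points of $T^+$.

Make these choices $F$-equivariantly, and call the sets $Y_y\times\{y\}$ *horizontal markers*. A bounded set meets finitely many of them, and $t^{-1}$ carries each into another. Define *vertical markers* $\{x\}\times X_x$ dually.

For large $R$, every vertical segment of length $\delta/\lambda$ in $\mathcal C$ meets a horizontal marker. Indeed, we may translate the segment into a fixed bounded set. By Lemma 3.1(3) its middle third then projects into a fixed finite subtree of $T^-$. Choose a sufficiently dense finite set of branch points in that subtree. For large $R$, their markers contain all points of the bounded set at those heights. Likewise we may assume that every horizontal segment of length $\delta/\lambda$ meets a vertical marker.

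Let $V$ be the union of the vertical segments with both ends on horizontal markers. Let $U$ be the union of the horizontal segments with both ends on vertical markers. They lie in $\mathcal C$, and they are locally finite unions of *boxes*
$$(Y_y\cap Y_{y'})\times[y,y']\qquad\text{and}\qquad[x,x']\times(X_x\cap X_{x'})$$
respectively, where the displayed segments have length at most $2\delta$. In particular they are closed.

A point outside $V$ is vertically shallow, and a point outside $tU$ is horizontally shallow. By Lemma 3.4,
$$tU\subset U,\qquad V\subset tV,\qquad \mathcal C=V\cup tU.\tag{2}$$
Define
$$C=U\cap V,\qquad D=U\cap tV=C\cup tC.$$
A box of one kind meets a box of the other in a rectangle. So every $t^iU\cap t^jV$ is a locally finite union of rectangles, finitely many modulo $F$.

For $z\in\mathcal C-V$, let the *root* $r(z)$ be the nearest point of $V$ in the vertical fiber of $z$. The segment $[z,r(z)]$ has length at most $\delta$. It lies in $U$, by (2) and because $U$ is closed. If $z\in D$, it lies in $D$. Extending by the identity, we get a vertical retraction $r\colon D\to C$. Dually there is a horizontal retraction $r'\colon D\to tC$, which also moves points by at most $\delta$. These retractions need not be continuous.

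**Lemma 3.5.** *The corners of the rectangles making up $C$ have periodic coordinates.*

*Proof.* Consider the intersection of the two boxes displayed above. Let $a$ be an endpoint of its horizontal side, and assume that $a$ is not a branch point. Then there is a direction $d$ at $a$ which misses one of the two marker trees, say $Y_y$. Since $a$ is not in the frontier of $Y_y$, the direction $d$ misses $\mathcal C^y$.

For $k\ge0$ put $(a_k,y_k)=t^k(a,y)$ and $d_k=t^kd$. There are only two directions at $a_k$, so $(a_k,y_k)$ is horizontally shallow. Hence it is not vertically shallow.

The heights $v$ for which $\mathcal C^v$ meets $d_k$ form a convex set, by Lemma 3.1(1). This set omits $y_k$, so it lies in one direction $d'$ at $y_k$. The tree $\mathcal C_{a_k}-d'$ has diameter greater than $\delta$. It therefore contains a branch point $v_k$, within $\delta$ of $y_k$, with $a_k\in Y_{v_k}$. The tree $Y_{v_k}$ misses $d_k$.

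Since $t^kC\subset U$, the point $a_k$ also lies in the horizontal side $I_k$ of a box of $U$ within distance $3\delta$ of this marker. So $a_k$ is an endpoint of $Y_{v_k}\cap I_k$. There are finitely many $F$-orbits of such pairs of a marker and a box. Hence two of the $a_k$ lie in one $F$-orbit, and $a$ is periodic. The other coordinate is dual. ∎

**Lemma 3.6.** *$C$ is contractible.*

*Proof.* Each point of $\mathcal C-C$ lies outside exactly one of $U$ and $V$. It is joined to $C$ by a vertical segment to the nearest point of $V$, or by a horizontal segment to the nearest point of $U$. This assigns a component of $C$ to each point of $\mathcal C$.

The assignment is locally constant. Suppose for instance that $z_k\to z$ with $z_k\notin V$. A subsequence of the roots converges to some $w\in C$, and $[z,w]$ is a vertical segment in $U$. Its intersection with $V$ is a path in $C$ from $r(z)$ to $w$. Since $\mathcal C$ is connected, so is $C$.

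The argument that produced $r$ applies to each pair $t^{-i}U\cap t^{j+1}V\supset t^{-i}U\cap t^jV$ with $i,j\ge0$. Cutting along vertical fibers divides the difference into finite rooted trees and products of such trees with horizontal segments. So the larger complex collapses to the smaller. Together with the dual statement, this shows that the inclusion of $C$ in $C_j=t^{-j}U\cap t^jV$ is a homotopy equivalence.

It remains to contract a finite connected subcomplex $X\subset C$ inside some $C_j$. Let $\widehat X\subset\mathcal C$ be the smallest set with convex fibers containing $X$. It is a connected subcomplex of a product of finite trees. It is contractible, since it projects to a tree with tree fibers.

Now $X$ lies in a finite union of rectangles in $U$ whose vertical sides lie over branch points. Taking fiberwise hulls, we see that $\widehat X$ lies in a finite union of rectangles in $\mathcal C$ with this property. For large $j$ their vertical sides lie in $t^{-j}$-images of vertical markers. So $\widehat X\subset t^{-j}U$, and dually $\widehat X\subset t^jV$. ∎

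### 3.4 A Markov cell structure

We use $F$-invariant cell structures whose edges are horizontal or vertical and whose 2-cells are rectangles. A side of a rectangle may contain several edges. Let $\mathcal V$ be the union of the vertices and vertical edges, and $\mathcal H$ the union of the vertices and horizontal edges. A structure on $C$ gives one on $tC$.

**Proposition 3.7.** *$C$ has such a cell structure with the following properties.*

1. *$r(t\mathcal V)\subset\mathcal V$ and $r(D-C)\subset\mathcal H$.*
2. *$r'(\mathcal H)\subset t\mathcal H$ and $r'(D-tC)\subset t\mathcal V$.*
3. *For each open horizontal edge $e$ of $C$, we have $r^{-1}(e)=e\times\tau_e$ for a finite tree $\tau_e$. Near this set, $C$, $tC$ and $D$ are products with $e$. The dual holds for vertical edges of $tC$.*

*Proof.* Let $\Sigma_v$ be the set of points near which the triple $(D,C,tC)$ is not a product with an open horizontal segment. It is a union of vertical segments and points, finitely many modulo $F$. By Lemma 3.5 they lie over periodic points. Define $\Sigma_h$ dually. Then $r(D-C)\subset\Sigma_h$ and $r'(D-tC)\subset\Sigma_v$.

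Let $P^+\subset T^+$ be the $\Gamma$-saturation of the set consisting of the branch points and the first coordinates of $\Sigma_v$. Define $P^-$ dually. Both are finite modulo $F$. Put
$$\widetilde{\mathcal V}=\bigcup_{x\in P^+}\{x\}\times B(y_x,L),\qquad \widetilde{\mathcal H}=\bigcup_{y\in P^-}B(x_y,L)\times\{y\},$$
using closed balls. Take $L$ so large that these sets contain the markers, that $\Sigma_v\subset t\widetilde{\mathcal V}$ and $\Sigma_h\subset\widetilde{\mathcal H}$, and that $L/\mu+\delta\le L\le\lambda L-\delta$. We also require that no point of $P^\pm$ lie at distance exactly $L$ from a center.

The sets $\mathcal V_0=C\cap\widetilde{\mathcal V}$ and $\mathcal H_0=C\cap\widetilde{\mathcal H}$ satisfy (1) and (2). They also satisfy $r(\Sigma_v)\subset\mathcal V_0$ and $r'(\Sigma_h)\subset t\mathcal H_0$.

Each component of a vertical fiber of $C-\mathcal H_0$ is an open segment of bounded length. Obtain $\mathcal V$ from $\mathcal V_0$ by adding the closures of the components which meet $\mathcal V_0$. Then obtain $\mathcal H$ from $\mathcal H_0$ by adding the closures of the components of horizontal fibers of $C-\mathcal V$ which meet $\mathcal H_0$.

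Let $\ell$ be an added open vertical segment, and let $a\in\ell\cap\mathcal V_0$. By (2) for $\mathcal H_0$, the segment $t\ell$ misses $\mathcal H_0$. So it contains no root, and it either lies in $C$ or misses $C$. In the first case it lies in an added segment, since it contains $ta$. In the second, $r$ is constant on its closure, with value $r(ta)\in\mathcal V_0$. This proves (1). The dual argument, with $\mathcal V$ in the role of $\mathcal H_0$, proves (2).

Declare $\mathcal V\cap\mathcal H$ to be the vertex set. At each vertex, either all vertical directions of $C$ lie in $\mathcal V$ or all horizontal directions lie in $\mathcal H$. Hence each component of $C-(\mathcal V\cup\mathcal H)$ is a flat surface with boundary angles at most $\pi$. Its horizontal and vertical leaves are bounded segments, so it is a rectangle.

Finally, $r^{-1}(e)$ misses $\Sigma_v$, because $e$ misses $\mathcal V$. This and its dual give (3). ∎

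A vertex may lie in the interior of a horizontal side of a rectangle. The open vertical segment crossing the rectangle from such a vertex is a *vertical chord*. Define horizontal chords dually, and call a point where two chords meet a *crossing*.

A *point site* is a vertex or a crossing. An *edge site* is an open vertical edge, or a component of a vertical chord minus its crossings. Let $\mathcal V^\#$ be the union of all sites.

**Lemma 3.8.** *We have $r(t\mathcal V^\#)\subset\mathcal V^\#$. The image under $t$ of an edge site either misses $C$ or lies in one edge site.*

*Proof.* An open vertical edge or chord $\ell$ misses $\mathcal H$, and hence so does $t\ell$. Thus $t\ell$ misses $C$ or lies in one open cell. If $\ell$ is an edge, that cell is a vertical edge by Proposition 3.7(1).

Let $\ell$ be a chord issuing from the vertex $z$. If $t\ell$ misses $C$, then $r(t\ell)=r(tz)\in\mathcal V$. If $t\ell$ lies in an open rectangle, then $tz\in\mathcal V$ is a vertex in the interior of a horizontal side. So $t\ell$ lies in a chord.

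Dually, the preimage of a horizontal chord misses $C$ or lies in a horizontal edge or chord. Hence a crossing on $t\ell$ is the image of a crossing on $\ell$. ∎

Thus $t$ induces a partially defined map on the finite set of sites modulo $F$. It never sends an edge site to a point site. Each of its cycles consists entirely of vertices, of vertical edges, of crossings, or of parts of chords.

**Lemma 3.9.** *If $c$ is a vertex or vertical edge in a cycle, then $C$, $tC$ and $D$ coincide near $tc$.*

*Proof.* By (2), if $z$ and $t^kz$ lie in $C$, then so do all the intermediate iterates. Some power of the return element of the cycle fixes every direction at the coordinates of the vertex $c$, or at the first coordinate of the edge $c$. It therefore preserves each germ of a segment or rectangle of $C$ at $c$. So $t$ maps each such germ into $C$. The resulting injections between finite sets of germs form a cycle, and hence are bijections. ∎

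## 4 Efficiency

We now assume that $\varphi$ is ribbon, and fix invariant cyclic orders. All constructions are $F$-equivariant and piecewise smooth. We round corners without comment.

### 4.1 From complexes to three-manifolds

For a point $x\in T^\pm$, let $b(x)$ be an oriented round disc with one boundary arc for each direction at $x$. The arcs are congruent, equally spaced, and placed in the given cyclic order. For an open segment $I$, let $b(I)$ be an oriented band $I\times[-1,1]$. Gluing ends of bands to arcs thickens a finite subtree to a planar disc. It thickens a subdivided segment to a band.

Let $X$ be $C$, $tC$ or $D$, with a cell structure. To the cell $c^+\times c^-$ assign the 4-ball $b(c^+)\times b(c^-)$, and glue these balls by the products of the planar gluings. If a side of a rectangle is subdivided, identify its band with the corresponding chain of bands and discs. After shrinking the attaching regions slightly, we have an oriented 4-manifold $N(X)$ with one $i$-handle for each $i$-cell. Put
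$$M(X)=\partial N(X)/F.$$
This closed oriented three-manifold is a union of *pieces* $c\times P_c$, one for each orbit of cells:

- for a rectangle, $P_c$ is a circle;
- for an edge, $P_c$ is a sphere with one hole for each adjacent rectangle;
- for a vertex, $P_c$ is the exterior of its link, embedded as a graph in $S^3$.

Subdividing $X$ does not change $M(X)$. It only cuts pieces into product pieces. Invariance of the cyclic orders gives a homeomorphism $t\colon M(C)\to M(tC)$ which is a product on each piece. It is built from rotations of discs and the natural maps of bands. In particular the return map on $P_c$ along a cycle has finite order.

Give $D$ the common refinement of the cell structures of $C$ and $tC$, counting chords as edges. Also cut it along the preimages under $r$ and $r'$ of the vertices of $C$ and $tC$ respectively. The words *edge of $C$* and *vertex of $C$* will still refer to Proposition 3.7. All choices below are made constant along each horizontal edge of $C$ and each vertical edge of $tC$. This is possible by Proposition 3.7(3).

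We now turn the vertical collapse into a homeomorphism $h\colon M(D)\to M(C)$. The set $D-C$ consists of *hairs* and *fins*. A hair is a finite vertical tree attached at a vertex of $C$. A fin is a product $e\times\tau$, where $\tau$ is a branch of $\tau_e$ at its root.

**Removing fins.** The pieces over a fin form a *tube* $e\times(\text{disc})$. In the manifold of $C\cup(\text{hairs})$ this tube is replaced by another ball, the attaching region of the handles of the fin. That ball consists of $e\times(\text{a disc in }P_e)$ and two fingers. The fingers follow the copies of $\tau$ over the ends of $e$, through pieces over $\mathcal V$ and over hairs.

By a piece-preserving isotopy we may make the attaching region a thin neighborhood of a generic tree. We then identify the two manifolds. The tube goes to $e\times(\text{disc in }P_e)$ by a product map. The fingers are filled by stretching an arbitrarily small collar of the two end discs of the tube.

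**Removing hairs.** The pieces over a hair now form a ball. It is replaced by the attaching ball of the hair, which lies in the piece of its root. We may take this to be any small ball in that piece.

We record the outcome. Let $O$ be a small neighborhood of the tubes in $M(D)$, containing the collars that were stretched.

**Lemma 4.1.** *The homeomorphism $h$ lifts $F$-equivariantly and has the following properties.*

1. *It maps the pieces over $r^{-1}(e)$ into $e\times P_e$ by a product map, for each open horizontal edge $e$ of $C$.*
2. *It maps the pieces over $r^{-1}(\mathcal V)$ into the pieces over $\mathcal V$.*
3. *Outside $O$, it maps pieces over hairs into prescribed small balls, and it maps the piece of each cell contained in $C$ into the piece of the same cell.*
4. *It is the identity over the points near which $C$ and $D$ coincide.*
5. *The image of $O$ and of the pieces over hairs can be made to miss any given graph in $M(C)$.*

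Here (5) is general position for two graphs in a three-manifold. The set $O$ may be shrunk after the attaching regions have been placed. Dually there is a homeomorphism $h'\colon M(D)\to M(tC)$. Our automorphism is
$$f=h\circ(h')^{-1}\circ t\colon\ M(C)\to M(C).$$

**Proposition 4.2.** *$M(C)$ is diffeomorphic to $M_n$, and $f$ induces $\varphi$.*

*Proof.* By Lemma 3.6 we have $\pi_1(N(C)/F)=F$. Since $N(C)$ has only handles of index at most 2, the map $\pi_1M(C)\to F$ is onto. Its kernel is normally generated by the circle fibers over the rectangles.

Let $W$ be the union of the closed rectangles of $C$ whose fibers are essential in $M(C)$. Fibers over fins are trivial in $M(D)$, and $h$ preserves fibers over rectangles of $C$. So $W$ is also the union of the rectangles of $D$ whose fibers are essential in $M(D)$. The dual argument identifies that union with $tW$. Hence $tW=W$.

No edge lies in exactly one rectangle of $W$: if all but one of the boundary circles of a planar surface are null-homotopic, then so is the last. The union of the horizontal edges lying in three or more rectangles of $W$ is $t$-invariant and has finite length modulo $F$. Since $t$ multiplies this length by $\lambda$, there are no such edges. The same holds for vertical edges.

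So $W/F$ is a mod 2 cycle in the 2-complex $C/F$. But $H_2(C/F;\mathbb Z/2)=H_2(F;\mathbb Z/2)=0$, so $W$ is empty and $\pi_1M(C)=F$. By prime decomposition and the Poincaré conjecture, proved by Perelman, $M(C)\cong M_n$. The last assertion holds because $h$ and $h'$ lift $F$-equivariantly. ∎

### 4.2 The vector field

We define a field on $M(C)$ piece by piece. The choices in $h$ and $h'$ will be made afterwards.

**Rectangles.** On $I\times J\times S^1$ take a product field.

- On $I$ it points outward at the ends, has sinks at the vertical chords, and has one source in each complementary interval.
- On $J$ it points inward at the ends, has sources at the horizontal chords, and has one sink in each complementary interval.
- On $S^1$ it has one sink and one source.

**Horizontal edges.** On $e\times P_e$ take the product of a field on $e$ with a single source and a gradient-like field on $P_e$ which points outward along $\partial P_e$.

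**Vertical edges.** Take the product of a field on the edge with a single sink and a gradient-like field on the fiber which points inward along its boundary.

**Vertices.** The field enters a vertex piece from the horizontal edge pieces, and from the rectangles having the vertex in the interior of a vertical side. It exits to the vertical edge pieces, and to the rectangles having the vertex in the interior of a horizontal side. It is tangent to the annuli at corners of rectangles. Extend it over the piece as a gradient-like field.

On edge fibers and vertex pieces we use fields coming from handle decompositions. Suppose the cell lies in a cycle, as in Lemma 3.9 or its dual. The return map on $P_c$ has finite order. At a vertex it permutes the incident vertical edges and the incident horizontal edges, by Proposition 3.7, so it preserves the entrance and exit sets. We take the handle decomposition given by an invariant triangulation, and we transport it around the cycle by $t$.

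Let $Z$ be the union of the pieces over the sites, where a chord is thickened to a narrow strip as in a subdivision. The piece over an edge site is forward invariant. An orbit leaving the piece over a point site enters the piece over an edge site. An orbit leaving a horizontal edge piece enters a rectangle piece or $Z$, and one leaving a rectangle piece enters $Z$. So $Z$ is forward invariant and every forward orbit converges to a zero. The dual holds for backward orbits.

Choose the free positions of the zeros in the rectangle pieces generically, and perturb the field slightly near the boundaries of the vertex pieces. The field is then ordered.

There are two kinds of zeros of index 1.

- A zero is *short* if it lies in $Z$. Its unstable manifold lies in the interior of $Z$.
- A zero is *long* if it lies outside $Z$. Its unstable manifold runs once over a horizontal segment and continues inside $Z$. The segment is a horizontal edge, or it crosses a rectangle between consecutive sides or vertical chords. Let $w(p)>0$ be its length.

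The stable manifold of a long zero misses $Z$, because $Z$ is forward invariant.

### 4.3 The growth rates

Let $K$ and $K^*$ be the spines of this field. Using Lemma 4.1(5), place the attaching regions for $h$ away from $K^*$, and place those for $h'$ away from $tK$. Put the small balls for $h$ in basins of sinks. Put those for $h'$ in the $t$-images of basins of sources.

Then $(h')^{-1}$ carries $tK$ into $M(D)$ piece by piece, respecting the product structures. The unstable manifolds of short zeros are carried into the interior of the union of the pieces over $r^{-1}(\mathcal V^\#)$, by Lemma 3.8. They therefore miss the tubes, and we take $O$ so small that they miss $O$. We make the dual choice for $h'$.

Thus the horizontal collapse does not affect the pieces visited by $tK$, and the vertical collapse does not affect the pieces visited by $K^*$.

**Proposition 4.3.** *After a small perturbation into general position, $f$ has $\rho(A)=\lambda$ and $\rho(B)=\mu$.*

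*Proof.* We prove the first equality. The second is its dual.

**Part 1: short zeros.** Let $p$ be a short zero over the site $c$. By Lemmas 3.8 and 4.1, $f(W^u(p))\subset Z$. So $A_{pp'}=0$ for every long zero $p'$, and $A$ is block triangular.

Suppose $c$ is an edge site. Then $W^u(p)$ lies in the piece over $c$. If $tc$ misses $C$, then $f(W^u(p))$ lies in a small ball in the basin of a sink, and the row of $p$ is zero. Otherwise it lies in the piece over the edge site containing $tc$. That piece is forward invariant, so $A_{pp'}\neq0$ only for $p'$ over that site.

Suppose $c$ is a point site. Then $W^u(p)$ lies in the pieces over $c$ and the adjacent edge sites. By the same reasoning, if $A_{pp'}\ne0$ and $p'$ lies over a point site, then that site is $tc$.

It follows that every cycle in the transition graph of the short zeros lies over a cycle of sites.

Consider a cycle of vertices or of vertical edges. By Lemmas 3.9 and 4.1(4), $f$ agrees there with $t$, which carries each chosen handle decomposition to the next. The corresponding blocks of $A$ are permutation matrices.

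Consider a cycle of sites on chords. Each site carries one zero of index 1. Over an edge site its unstable manifold runs once around a circle fiber. Over a crossing it is a vertical segment. The image is again a circle fiber or a vertical segment, and it crosses the stable manifold of the next zero once.

Hence the short block has spectral radius at most 1.

**Part 2: long zeros.** Let $p$ be long, with horizontal segment $\alpha$. The parts of $W^u(p)$ in $Z$ map into $Z$, by Lemmas 3.8 and 4.1. They meet no stable manifold of a long zero.

The segment $t\alpha$ has length $\lambda w(p)$, and its endpoints lie in $r^{-1}(\mathcal V^\#)$. Cut it along that set. The portions of $f(W^u(p))$ coming from the cut points again lie in $Z$. Each remaining open segment $\beta$ is mapped isometrically by $r$. There are two cases.

*Case 1: $r(\beta)$ crosses a rectangle between consecutive sides or chords.* The corresponding arc of $f(W^u(p))$ is horizontal in the rectangle piece. In general position it crosses exactly one stable manifold of a long zero, once. That zero has weight $|\beta|$.

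*Case 2: $r(\beta)$ is a horizontal edge $e$.* By Lemma 4.1(1) the corresponding arc is $e\times\{u\}$. We may take $u\in P_e$ generic. If $u$ flows to a sink of $P_e$, the arc crosses one stable manifold of a long zero, and that zero has weight $|e|$.

Otherwise $u$ flows to $\partial P_e$. A middle portion of the arc then flows homeomorphically onto a copy of $e$ in the wall of an adjacent rectangle piece. The rest flows into $Z$. Each end of $e$ is a corner of that rectangle or the foot of a chord. So the arc crosses one stable manifold for each interval into which the chords divide $e$, and the weights add up to $|e|$.

In both cases the total weight is $|\beta|$. Summing over $\beta$ gives
$$\sum_{p'\ \mathrm{long}}A_{pp'}\,w(p')=\lambda\,w(p).$$
A nonnegative matrix with a positive eigenvector has the corresponding eigenvalue as its spectral radius. So the long block has spectral radius $\lambda$.

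All the disjointness conditions and transverse crossings used above persist under a small perturbation. We may therefore smooth $f$ and put it in general position. Parts 1 and 2 give $\rho(A)=\lambda$. ∎

*Proof of Theorem 1.2.* The geometric case is Example 2.2. In the ribbon case, combine Propositions 4.2 and 4.3 with Theorem 2.1. Minimality follows from (1). ∎

### 4.4 Applications: isotopy classes

**Lemma 4.4.** *Let $k_0=\operatorname{lcm}(1,\dots,6n-6)$. If $\varphi$ is fully irreducible and atoroidal, then $\varphi^{k_0}$ is ribbon.*

*Proof.* The trees of $\varphi^{k_0}$ are those of $\varphi$. By (T2), the element $t^{k_0}$ preserves every $F$-orbit of directions at branch points. Since $F$ acts freely, distinct directions at one point lie in distinct orbits. So the stabilizer of a branch point in $\langle F,t^{k_0}\rangle$ fixes every direction there. Choose a cyclic order at one point of each orbit and transport it. ∎

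*Proof of Corollary 1.3.* Let $N$ be the finite kernel of the map from the mapping class group of $M_n$ to $\mathrm{Out}(F_n)$. Put $m=|\mathrm{Aut}(N)|$ and $k_1=m|N|$. If two classes $a$ and $b$ have the same image, then $a^m$ centralizes $N$ and $b^m\in Na^m$. Hence $a^{k_1}=b^{k_1}$.

Let $a$ be a class inducing a fully irreducible $\varphi$. By Lemma 4.4 and Theorem 1.2, there is a Smale diffeomorphism $g$ which induces $\varphi^{k_0}$ and attains (1). Then $g^{k_1}$ is a Smale diffeomorphism in the class $a^{k_0k_1}$, and it also attains (1). Take $k=k_0k_1$. ∎

**Remark 4.5.** The ribbon condition was used only to thicken $C$ invariantly. The link of a periodic vertex is a bipartite graph, and the construction needs the return map of this graph to extend over $S^3$. This is a real restriction on graph automorphisms. For example, a transposition of two vertices of $K_{3,3}$ is not induced by an orientation-preserving homeomorphism of $S^3$, whatever the embedding [NT]. We do not know whether such a vertex can prevent the bound (1) from being attained.
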